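# Rigid dualizing complexes without filtrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every affine noetherian PI algebra over a field has a rigid Auslander dualizing complex and a residue complex. This follows from a necessary and sufficient condition for the existence of a rigid dualizing complex, which uses no grading or filtration. The criterion applies to every noetherian algebra $A$ with a resolution by finitely generated free bimodules, and it identifies the complex as $A\otimes^{\mathrm L}_{A^e}\operatorname{End}_k(A)$. For these algebras, rigid dualizing complexes pass to all factor rings and finite extensions, and rigid traces always exist. We also prove the Brown–Goodearl conjecture for affine noetherian PI weak Hopf algebras, and show that the left and right Cousin complexes of an Auslander dualizing complex agree.

## 1. Introduction

Throughout, $k$ is an arbitrary field, $\otimes=\otimes_k$, and $A^e=A\otimes A^{op}$. *Noetherian* means left and right noetherian. A module is *finite* if it is finitely generated. A homomorphism $A\to B$ is *finite* if $B$ is a finite $A$-module on both sides.

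### Previous results

The basic existence theorem for rigid dualizing complexes is Van den Bergh's [VdB]. It applies to noetherian connected graded algebras that satisfy the Artin–Zhang condition $\chi$ and have finite cohomological dimension. It also applies to filtered algebras with such an associated graded ring. Other constructions use special structure, such as finiteness over the centre [Ye] or an AS-Gorenstein Hopf structure [BZ].

For PI algebras *with a noetherian connected filtration*, Yekutieli and Zhang constructed Auslander rigid dualizing complexes [YZ99, Corollary 6.9] and residue complexes [YZ03, Theorems 6.6 and 6.14]. They obtained traces for finite *centralizing* homomorphisms in the filtered setting. They asked whether the filtration can be dropped [YZ03, Question 6.19].

Stafford and Zhang [SZ] showed that an affine noetherian PI algebra need not have such a filtration. They found a dualizing complex for one of their examples by hand. They left open even the case of rings finite over a commutative subring [SZ, §5].

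For commutative algebras of finite type, the rigid dualizing complex is $A\otimes^{\mathrm L}_{A^e}\operatorname{End}_k(A)$ [AILN, ILN]. Shaul [Sh, final Question] and Neeman [Ne18, §5.2] asked for a noncommutative version of this formula.

### New results

**Theorem A.** *Let $A$ be an affine noetherian PI algebra.*

1. *$A$ has a rigid Auslander dualizing complex. Its canonical dimension is the Gelfand–Kirillov dimension, on both sides.*
2. *$A$ has a residue complex $\mathcal K_A$.*
3. *Every finite homomorphism $A\to B$ of such algebras induces, functorially, a map $\mathcal K_B\to\mathcal K_A$ of complexes of $A$-bimodules. This map is the rigid trace, and it induces isomorphisms of complexes*
$$\operatorname{Hom}_A(B,\mathcal K_A)\cong\mathcal K_B\cong\operatorname{Hom}_{A^{op}}(B,\mathcal K_A).$$

*Consequently Theorems 6.6 and 6.14 of [YZ03] hold without a filtration.*

Say that $A$ is *of type $FP_\infty$* if the bimodule $A$ has a resolution, possibly infinite, by finite free $A^e$-modules. This holds if $A^e$ is noetherian, if $A$ is homologically smooth, or if $A$ has a noetherian connected filtration. For a left module $M$ and a right module $N$, or complexes of such, put
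$$\langle M,N\rangle=\langle M,N\rangle_A=\operatorname{RHom}_{A^e}(A,M\otimes N).$$

**Theorem B.** *A noetherian algebra $A$ of type $FP_\infty$ has a rigid dualizing complex if and only if the following three conditions hold.*

* **(χ)** *For every finite right module $N$, each functor $H^i\langle-,N\rangle$ commutes with products of injective modules. The same holds for $H^i\langle M,-\rangle$, for every finite left module $M$.*
* **(cd)** *There is an integer $d$ such that $H^i\langle M,N\rangle=0$ whenever $i>d$ and one of the modules $M,N$ is injective.*
* **(nd)** *No nonzero central idempotent of $A$ annihilates all the groups $H^i\langle M,N\rangle$, where $M,N$ range over modules.*

*In that case the rigid dualizing complex is*
$$R_A\cong A\otimes^{\mathrm L}_{A^e}\operatorname{End}_k(A).$$

In this formula the tensor product uses the right multiplications on the source and target of an endomorphism. The left multiplications give the bimodule structure. For indecomposable $A$, condition (nd) says only that the pairing is not identically zero.

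**Theorem C.** *Let $A$ be noetherian of type $FP_\infty$, with a rigid dualizing complex $R_A$.*

1. *If $A\to B$ is any finite homomorphism, then $B$ is of type $FP_\infty$ and has a rigid dualizing complex $R_B$.*
2. *In that situation the rigid trace $R_B\to R_A$ exists. If $R_A$ is Auslander, so is $R_B$.*
3. *Let $B$ be any noetherian algebra of type $FP_\infty$ with a rigid dualizing complex. For every $A$-$B$-bimodule $M$ that is finite on both sides,*
$$\operatorname{RHom}_A(M,R_A)\cong\operatorname{RHom}_{B^{op}}(M,R_B)\quad\text{in }\mathsf D(B\otimes A^{op}).$$

For example, every algebra finite over an affine commutative subalgebra has a rigid dualizing complex. By [BZ] and Theorem C, so does every factor ring of the group algebra of a polycyclic-by-finite group.

**Theorem D.** *An affine noetherian PI weak Hopf algebra is a finite product of AS-Gorenstein, Auslander–Gorenstein, Cohen–Macaulay algebras. In particular it has finite injective dimension.*

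This was known for affine noetherian PI Hopf algebras [WZ], and for weak Hopf algebras finite over an affine centre [RWZ].

Our last result gives the isomorphism asked for in [YZ03, Question 5.16]. Its proof is independent of the others.

**Theorem E.** *For any Auslander dualizing complex $R$ over a noetherian algebra $A$, the Cousin complexes $\mathrm E_AR$ and $\mathrm E_{A^{op}}R$ are isomorphic as complexes of bimodules.*

## 2. Definitions and standard facts

We write $\mathsf D(A)$ for the derived category of left modules, and $\mathsf D^b_f(A)$ for the subcategory with bounded finite cohomology.

A complex $R\in\mathsf D^b(A^e)$ is *dualizing* if it has finite cohomology modules and finite injective dimension on both sides, and the canonical maps from $A$ to $\operatorname{RHom}_A(R,R)$ and $\operatorname{RHom}_{A^{op}}(R,R)$ are isomorphisms. We use three facts from [YZ99, §1] and [YZ03, §3].

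* $R$ induces a duality between $\mathsf D^b_f(A)$ and $\mathsf D^b_f(A^{op})$.
* $R$ can be represented by a bounded complex of bimodules that are injective on both sides.
* The endomorphisms of $R$ in $\mathsf D(A^e)$ are exactly the left multiplications by central elements, and also exactly the right ones.

An extra right action on $M$ and an extra left action on $N$ pass to $\langle M,N\rangle$. A *rigid* dualizing complex is a dualizing complex with an isomorphism $\phi:R\to\langle R,R\rangle$ in $\mathsf D(A^e)$. It is unique up to isomorphism [VdB, Proposition 8.2].

For a finite module $M$, the *canonical dimension* is
$$\operatorname{Cdim}M=\sup\{i:\operatorname{Ext}^{-i}(M,R)\neq0\}.$$
The complex $R$ is *Auslander* if, on both sides and for all finite $M$, every submodule of $\operatorname{Ext}^{-i}(M,R)$ has $\operatorname{Cdim}\le i$. Then $\operatorname{Cdim}$ is an exact dimension function [YZ99, Theorem 2.10]. It is extended to all modules by taking suprema over finite submodules.

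A *residue complex* is a rigid Auslander dualizing complex whose term in degree $-q$ is injective and pure of dimension $q$ on both sides. Here *pure* means that every nonzero submodule has dimension $q$.

Let $A\to B$ be finite, with rigid dualizing complexes $(R_A,\phi_A)$ and $(R_B,\phi_B)$. A morphism $t:R_B\to R_A$ in $\mathsf D(A^e)$ is *left nondegenerate* if its adjoint $R_B\to\operatorname{RHom}_A(B,R_A)$ is invertible. *Right nondegenerate* is defined symmetrically. For morphisms $s,t:R_B\to R_A$, let $s*t$ be the composite
$$R_B\xrightarrow{\phi_B}\langle R_B,R_B\rangle_B\xrightarrow{\rm res}\langle R_B,R_B\rangle_A\xrightarrow{\langle s,t\rangle}\langle R_A,R_A\rangle_A\xrightarrow{\phi_A^{-1}}R_A .$$
A *rigid trace* is a morphism $t$ that is nondegenerate on both sides and satisfies $t*t=t$. Rigid traces are unique and closed under composition [YZ99, Theorem 3.2 and Corollary 3.8].

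## 3. A finiteness lemma

We use two published theorems.

* A left exact covariant functor from modules to abelian groups that preserves products is representable [Wa].
* An acyclic complex of projective modules whose cycle modules are flat is contractible [Ne08, Theorem 8.6].

The next lemma is inspired by the description of compact complexes of projectives in [Jø, Ne08]. We write $(-)^\vee=\operatorname{Hom}(-,A)$ on either side.

**Lemma 3.1.** *Let $A$ be noetherian and let $C$ be a complex of projective right modules in degrees $\ge0$. Suppose that every $H^i(C\otimes_A-)$ commutes with products of injective modules. Then $C$ is homotopy equivalent to a complex of finite projective modules in degrees $\geq 0$.*

*Proof.* If $M\to I^\bullet$ is an injective resolution, then $C\otimes_AM\to C\otimes_AI^\bullet$ is a quasi-isomorphism. Comparing first quadrant double complexes shows that the functors $H^i(C\otimes_A-)$ commute with all products.

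We construct bounded below complexes of projectives $C=C_0\subset C_1\subset\cdots$ with this same property, such that $H^i(C_n\otimes_A-)=0$ for $i<n$.

Given $C_n$, the functor $F=H^n(C_n\otimes_A-)$ is left exact and preserves products. So $F\cong\operatorname{Hom}_A(X,-)$ for some module $X$. Since $F$ preserves filtered colimits, $X$ is finite. Choose a resolution $L\to X$ by finite free modules.

The natural map
$$\operatorname{Hom}_{A^{op}}(L^\vee,C_n)\longrightarrow C_n\otimes_AX$$
is a quasi-isomorphism. Indeed, this holds with a single flat module in place of $C_n$, hence for the bounded brutal quotients of $C_n$. We then pass to the inverse limit, whose transition maps are surjective.

The universal class in $F(X)$ therefore lifts to a chain map $g:L^\vee[-n]\to C_n$. By Yoneda's lemma, $H^n(g\otimes_A-)$ is an isomorphism. Let $C_{n+1}$ be the cone of $g$.

By the long exact sequence, the functors $H^i(C_{n+1}\otimes_A-)$ preserve products and vanish for $i<n$. Thus $H^n(C_{n+1}\otimes_A-)$ is left exact. It embeds in $\operatorname{Ext}^1_A(X,-)$, so it vanishes on injectives, and hence is zero. This completes the construction.

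The union $C_\infty$ is a complex of projectives, and $C_\infty\otimes_AM$ is acyclic for every $M$. So $C_\infty$ is acyclic with flat cycles, and is contractible. It follows that $C$ is homotopy equivalent to $(C_\infty/C)[-1]$. The $n$th step contributes finite free modules to this complex, and only in degrees $\ge n$. So each of its terms is finite. ∎

## 4. Proof of Theorem B

Let $A$ be noetherian of type $FP_\infty$. Fix a resolution $P\to A$ by finite free bimodules. For a complex $X$ of bimodules put $\mathbf H(X)=\operatorname{Hom}_{A^e}(P,X)$. This functor preserves all quasi-isomorphisms.

We represent $\langle M,N\rangle$ by $\mathbf H(M\otimes N)$. On modules, this is exact and commutes with filtered colimits in each variable. In particular, it suffices to check (cd) when one argument is injective and the other is finite. The actions of the centre of $A$ on $H^i\langle M,N\rangle$ through $M$ and through $N$ agree.

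### Necessity

**Proposition 4.1.** *Let $R$ be a rigid dualizing complex and $N$ a finite right module. Then, naturally in injective left modules $I$,*
$$H^i\langle I,N\rangle\cong\operatorname{Hom}_A(\operatorname{Ext}^{-i}_{A^{op}}(N,R),I).$$
*Hence (χ), (cd) and (nd) hold. One may take any $d$ with $R\in\mathsf D^{\ge-d}$.*

*Proof.* Take $R$ bounded, with terms injective on both sides. Let $F$ be a bounded above resolution of $\operatorname{Hom}_{A^{op}}(N,R)$ by finite free left modules. In $\mathsf D(A^{op})$ we have
$$\langle R,N\rangle\cong\langle R,\operatorname{Hom}_A(F,R)\rangle\cong\operatorname{Hom}_A(F,\langle R,R\rangle)\cong\operatorname{Hom}_A(F,R)\cong N.$$

Put $G=\operatorname{Hom}_A(R,I)$. For finite right modules $Y$ there is a natural isomorphism of complexes
$$Y\otimes_AG\cong\operatorname{Hom}_A(\operatorname{Hom}_{A^{op}}(Y,R),I).$$
The right side is exact in $Y$, so $G$ is a bounded complex of flat modules. The same map is then a quasi-isomorphism for $Y\in\mathsf D^b_f(A^{op})$. Taking $Y=R$ shows that evaluation $R\otimes_AG\to I$ is a quasi-isomorphism. Therefore, naturally in $I$,
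$$\langle I,N\rangle\cong\langle R,N\rangle\otimes_AG\cong N\otimes_AG\cong\operatorname{Hom}_A(\operatorname{Hom}_{A^{op}}(N,R),I).$$

This formula and its mirror image give (χ) and (cd). If $N\ne0$, some $H^i\langle I,N\rangle$ is nonzero. Taking $N=eA$, for a central idempotent $e$, gives (nd). ∎

For the rest of this section assume (χ), (cd) and (nd).

### The adjoint functors $D$ and $D'$

For a bounded complex $N$ of right modules put
$$C(N)=\langle A,N\rangle,\qquad DN=C(N)^\vee .$$
Right multiplication on the tensor factor $A$ makes $C(N)$ a bounded below complex of free right modules. So $DN$ is a complex of left modules. These constructions are functorial on complexes. Hence an extra left action on $N$ gives an extra right action on $DN$.

Let $N$ and $Y$ be right modules. Make $\operatorname{Hom}_k(N,Y)$ a bimodule by $(afb)(n)=f(na)b$. Since the terms of $P$ are finite free,
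$$\operatorname{Hom}_{A^{op}}(C(N),Y)\cong P\otimes_{A^e}\operatorname{Hom}_k(N,Y).\tag{1}$$
Thus $R:=DA$ is the complex in the statement of Theorem B.

The functor $C$ takes short exact sequences to termwise split ones. A bounded acyclic complex is a finite iterated extension of contractible complexes, so $C$ takes it to a contractible complex. Hence $C$ is a triangulated functor from $\mathsf D^b(A^{op})$ to the homotopy category of projectives.

We have $C(N)\otimes_AM=\langle M,N\rangle$ for bounded below $M$. By (χ) and Lemma 3.1, when $N$ is a finite module, $C(N)$ is homotopy equivalent to a bounded below complex of finite projectives. Taking cones extends this to all $N\in\mathsf D^b_f(A^{op})$.

For such $N$, the complex $DN$ is homotopy equivalent to a bounded above complex of finite projectives. Evaluation therefore gives a quasi-isomorphism
$$\langle M,N\rangle\xrightarrow{\ \sim\ }\operatorname{Hom}_A(DN,M)=\operatorname{RHom}_A(DN,M)\qquad(M\text{ bounded below}).\tag{2}$$
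It is natural on complexes, so it respects extra actions on $M$ and $N$.

Take $M$ injective in (2). Condition (cd) shows that, for a finite module $N$, the cohomology of $DN$ lies in degrees $[-d,0]$. So $D$ maps $\mathsf D^b_f(A^{op})$ contravariantly to $\mathsf D^b_f(A)$.

Define $D'$ symmetrically on left modules. For $M\in\mathsf D^b_f(A)$ and $N\in\mathsf D^b_f(A^{op})$ we obtain an adjunction
$$\operatorname{Hom}_{\mathsf D(A)}(DN,M)\cong H^0\langle M,N\rangle\cong\operatorname{Hom}_{\mathsf D(A^{op})}(D'M,N).\tag{3}$$

### Biduality

The main point is that (3) is a duality. Formally, this would follow by interchanging Hochschild homology and cohomology. But $P$ may be infinite, so the sum and product totalizations of the resulting double complex can differ. Comparing the two gives a retraction, which will be enough.

**Proposition 4.2.** *Let $N$ be a finite right module and $J$ an injective right module. Then $H^i\langle DN,J\rangle=0$ for $i\ne0$, and $H^0\langle DN,J\rangle$ is a retract of $\operatorname{Hom}_{A^{op}}(N,J)$, naturally in $N$ and $J$.*

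*Proof.* Consider the map
$$\theta:A\otimes\operatorname{Hom}_k(N,J)\to\operatorname{Hom}_k(N,A\otimes J),\qquad\theta(x\otimes f)(n)=x\otimes f(n).$$
It respects two commuting bimodule structures.

* The *first* consists of left multiplication on the factor $A$ and the right action on $J$.
* The *second* consists of the left action induced by $N$ and right multiplication on the factor $A$.

Apply $P\otimes_{A^e}-$ using the second structure. We get a map $U\to V$ of complexes in degrees $\le0$. Regard these as complexes of bimodules using the first structure. We make three observations.

(a) We have $U=P\otimes_A\operatorname{Hom}_k(N,J)$, which resolves the bimodule $\operatorname{Hom}_k(N,J)$. Hence
$$\mathbf H(U)\simeq\operatorname{RHom}_{A^e}(A,\operatorname{Hom}_k(N,J))\simeq\operatorname{RHom}_{A^{op}}(N,J)=\operatorname{Hom}_{A^{op}}(N,J).$$

(b) By (1), $V=\operatorname{Hom}_{A^{op}}(C(N),A\otimes J)$. The natural map $DN\otimes J\to V$ is a homotopy equivalence of bimodule complexes. Indeed, the corresponding map is an isomorphism for any complex of finite projectives in place of $C(N)$. Hence $\mathbf H(V)\simeq\langle DN,J\rangle$.

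(c) Each map $\mathbf H(U^j)\to\mathbf H(V^j)$ is a quasi-isomorphism. After choosing a basis of $N$, it is a finite sum of copies of the map $\langle A,\prod J\rangle\to\prod\langle A,J\rangle$, and (χ) applies.

For a complex $X$ in degrees $\le0$, let
$$\mathbf H^\oplus(X)=\bigcup_m\mathbf H(\sigma^{\ge-m}X)\subset\mathbf H(X),$$
where $\sigma$ denotes brutal truncation. This is the direct sum totalization, so it preserves homotopy equivalences. Consider the commutative square
$$\begin{array}{ccc}\mathbf H^\oplus(U)&\longrightarrow&\mathbf H(U)\\ \downarrow&&\downarrow\\ \mathbf H^\oplus(V)&\longrightarrow&\mathbf H(V).\end{array}$$
The left arrow is a quasi-isomorphism, by (c) and exactness of filtered colimits.

We claim that the bottom arrow is also a quasi-isomorphism. By (b), we may replace $V$ by $DN\otimes J$. The cokernel of $\langle\sigma^{\ge-m}DN,J\rangle\to\langle DN,J\rangle$ is $\langle\sigma^{<-m}DN,J\rangle$. For $m\ge d$, the complex $\sigma^{<-m}DN$ has cohomology only in degree $-m-1$. By (cd), the cokernel then has cohomology only in degrees $\le d-m-1$. Letting $m\to\infty$ proves the claim.

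It follows that the right arrow has a natural section on cohomology. Now (a) and (b) give the result. ∎

**Proposition 4.3.** *The functors $D$ and $D'$ are mutually inverse dualities.*

*Proof.* Put $T=D'D$. For a finite module $N$ and an injective $J$, the mirror image of (2) gives
$$H^i\langle DN,J\rangle\cong\operatorname{Hom}_{A^{op}}(H^{-i}TN,J).$$
A natural transformation $\operatorname{Hom}(X,-)\to\operatorname{Hom}(Y,-)$ of functors on injectives comes from a unique map $Y\to X$, as one sees from injective copresentations. So Proposition 4.2 says that $TN$ is a module, and is a natural retract of $N$.

A natural idempotent endomorphism of the identity functor on finite modules is multiplication by a central idempotent. Thus $TN\cong Ne$ for a fixed central idempotent $e$.

If $Ne=0$, then (3) gives $\operatorname{Hom}(DN,DN)=\operatorname{Hom}(TN,N)=0$. So $DN=0$, and $\langle-,N\rangle$ is acyclic by (2). Hence $1-e$ annihilates $H^i\langle M,N\rangle$ for all finite $N$, and by colimits for all $N$. Condition (nd) gives $e=1$. Thus $TN\cong N$ for every finite module $N$.

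Let $\varepsilon_N:TN\to N$ be the counit of (3). A triangle identity shows that $\varepsilon_{TN}$ is a split epimorphism. For a finite module $N$ we have $TN\cong N$, so $\varepsilon_N$ is a split epimorphism too. A surjection between isomorphic noetherian modules is bijective, so $\varepsilon_N$ is invertible.

Under (3), the map $D:\operatorname{Hom}(N,N')\to\operatorname{Hom}(DN',DN)$ is composition with $\varepsilon_N$. It is therefore bijective for finite modules $N$ and all $N'\in\mathsf D^b_f(A^{op})$. By shifts and the five lemma, $D$ is fully faithful. By symmetry, so is its adjoint $D'$. ∎

### The complex $R$ is dualizing and rigid

Choose a bounded below injective resolution $R\to I_R$ over $A^e$. An element of a right module $N$ is a map $A\to N$, and so induces a map $DN\to DA$. This defines a natural chain map
$$\nu_N:DN\to\operatorname{Hom}_{A^{op}}(N,I_R),$$
which extends to bounded complexes and respects extra actions.

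Let $Z(N)$ be the cone of $\nu_N$. It is acyclic for finite free $N$, and lies in $\mathsf D^{\ge-d-1}$ for every finite module $N$. If $N_m$ is a finite $m$th syzygy of $N$, then $Z(N)\cong Z(N_m)[-m]$. Letting $m\to\infty$ gives $Z(N)=0$. Hence
$$DN\cong\operatorname{RHom}_{A^{op}}(N,R)\qquad(N\in\mathsf D^b_f(A^{op})),\tag{4}$$
compatibly with extra actions.

Let $G=\operatorname{RHom}_A(-,R)$. On cohomology, the biduality map $N\to GDN$ is the map
$$\operatorname{Hom}(A,N[i])\to\operatorname{Hom}(D(N[i]),DA)$$
induced by $D$. It is invertible by Proposition 4.3. Since $D$ is essentially surjective, $G\cong D'$ on $\mathsf D^b_f(A)$. By a triangle identity, the other biduality map $M\to DGM$ is invertible as well.

The axioms now follow. The complex $R$ is $DA$ on the left and $GA$ on the right, so its cohomology is bounded and finite on both sides. Both $D$ and $G$ send finite modules into $\mathsf D^{\le0}$, so $R$ has finite injective dimension on both sides. Biduality at $A$ gives the two canonical isomorphisms. So $R$ is dualizing.

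Replace $R$ by a bounded truncation. By (4), $DR\cong A$ in $\mathsf D(A^e)$. For any algebra $E$, (2) then gives
$$\rho_X:\langle X,R\rangle\xrightarrow{\ \sim\ }X\qquad(X\in\mathsf D^+(A\otimes E^{op})).\tag{5}$$
Taking $E=A$ and $X=R$ shows that $R$ is rigid. Together with Proposition 4.1 and uniqueness, this proves Theorem B. ∎

By symmetry and uniqueness of $R$, we also have
$$\lambda_Y:\langle R,Y\rangle\xrightarrow{\ \sim\ }Y\qquad(Y\in\mathsf D^+(E\otimes A^{op})).\tag{6}$$
Both (5) and (6) are natural and compatible with restriction of scalars in $E$.

**Remark 4.4.** For a finite-dimensional right module $V$ we have $H^i\langle V^*,N\rangle=\operatorname{Ext}^i_{A^{op}}(V,N)$. If $A$ has a rigid dualizing complex and $N$ is finite, (2) forces this space to be finite-dimensional. This recovers the Artin–Zhang condition $\chi$. That condition fails for some noetherian connected graded algebras [SZ94], so the conditions in Theorem B are not automatic.

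## 5. Finite homomorphisms

**Lemma 5.1.** *If $A$ is noetherian of type $FP_\infty$ and $A\to B$ is finite, then $B$ is of type $FP_\infty$.*

*Proof.* Let $(W_s)$ be a direct system of $B$-bimodules with colimit zero. Put $E^n(X)=\varinjlim\operatorname{Ext}^n_{B^e}(X,W_s)$. By the Bieri–Eckmann criterion [Bi, Theorem 1.3], it suffices to show that $E^n(B)=0$ for all $n$ and all such systems.

We show by induction on $n$ that $E^n(M)=0$ for every $B$-bimodule $M$ that is finite on the left. This is clear for $n<0$.

Let $K=M\otimes_AP\otimes_AB$. Its terms are finite sums of copies of $M\otimes B$, which has a resolution by finite free $B^e$-modules. So $E^n(K)=0$. The cohomology modules $\operatorname{Tor}^A_i(M,B)$ of $K$ are finite on the left.

Multiplication $K\to M$ is surjective on $H^0$. Its cone $Z$ therefore has cohomology in degrees $\le-1$, finite on the left. By induction $E^n(Z)=0$. The exact sequence $E^n(Z)\to E^n(M)\to E^n(K)$ finishes the proof. ∎

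**Lemma 5.2.** *Let $A\to B$ be a finite homomorphism of noetherian algebras. Let $X\in\mathsf D^+(B)$, $M\in\mathsf D^+(A)$ and $Y\in\mathsf D^+(B^{op})$. Suppose that a morphism $X\to M$ in $\mathsf D(A)$ induces $X\cong\operatorname{RHom}_A(B,M)$. Then the composite $\langle X,Y\rangle_B\to\langle X,Y\rangle_A\to\langle M,Y\rangle_A$ is invertible.*

*Proof.* The left $A$-module $B$ has a resolution by finite free modules. So $X\otimes Y\cong\operatorname{RHom}_A(B,M\otimes Y)$. Under this identification the map is the composite of the adjunction isomorphisms
$$\operatorname{RHom}_{B^e}(B,\operatorname{RHom}_A(B,M\otimes Y))\cong\operatorname{RHom}_{A\otimes B^{op}}(B,M\otimes Y)\cong\operatorname{RHom}_{A^e}(A,M\otimes Y).$$
The second uses $(A\otimes B^{op})\otimes^{\mathrm L}_{A^e}A\cong B$. ∎

In particular, for an injective left $A$-module $I$ and a right $B$-module $N$, there is a natural isomorphism
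$$H^i\langle\operatorname{Hom}_A(B,I),N\rangle_B\cong H^i\langle I,N\rangle_A.\tag{7}$$

### Proof of Theorem C

*Part (1).* The algebra $B$ is noetherian, and it is of type $FP_\infty$ by Lemma 5.1. The functor $\operatorname{Hom}_A(B,-)$ preserves products and injectives. Every injective $B$-module is a summand of some $\operatorname{Hom}_A(B,I)$ with $I$ injective. Thus (7) and its mirror image transfer (χ) and (cd) from $A$ to $B$.

For a nonzero central idempotent $e\in B$, take $N=eB$. By Proposition 4.1, the groups in (7) are not all zero. This gives (nd), and Theorem B applies.

*Part (3).* Consider
$$\operatorname{RHom}_{A\otimes B^{op}}(M,R_A\otimes R_B)\in\mathsf D(B\otimes A^{op}),$$
formed with the left action on $R_A$ and the right action on $R_B$. Since $M$ is finite over $A$, adjunction identifies this with $\langle\operatorname{RHom}_A(M,R_A),R_B\rangle_B$. By (5), that is $\operatorname{RHom}_A(M,R_A)$.

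Since $M$ is finite over $B^{op}$, the same object is also $\langle R_A,\operatorname{RHom}_{B^{op}}(M,R_B)\rangle_A$. By (6), that is $\operatorname{RHom}_{B^{op}}(M,R_B)$.

*Part (2).* Rescale $\lambda$ and $\rho$ by central units of $A$ so that $\lambda_{R_A}=\rho_{R_A}=\phi_A^{-1}$. Part (3) with $M=B$ gives a left nondegenerate morphism $t_0:R_B\to R_A$. By Lemma 5.2, the composite
$$\alpha:R_B\xrightarrow{\phi_B}\langle R_B,R_B\rangle_B\xrightarrow{\langle t_0,1\rangle\circ\,{\rm res}}\langle R_A,R_B\rangle_A\xrightarrow{\lambda}R_B$$
is an automorphism in $\mathsf D(B\otimes A^{op})$. Naturality of $\lambda$ gives $t_0*s=s\alpha$ for every $s$.

The endomorphisms of $R_B$ in $\mathsf D(B\otimes A^{op})$ form the space
$$H^0\operatorname{RHom}_{A^e}(A,\operatorname{RHom}_B(R_B,R_B))=\operatorname{Hom}_{A^e}(A,B).$$
So they are the right multiplications $r_w$ by elements $w\in B$ that centralize $A$. Write $\alpha^{-1}=r_w$ and put $t=t_0r_w$. Then $t$ is left nondegenerate.

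The map $\langle r_w,1\rangle$ is right multiplication by $w$ on $\langle R_B,R_B\rangle_A$. Also ${\rm res}\circ\phi_B$ is a morphism in $\mathsf D(B^e)$. Therefore
$$t*s=(t_0*s)\,r_w=s\alpha r_w=s\qquad\text{for all }s.$$
Symmetrically, there is a right nondegenerate $t'$ with $s*t'=s$ for all $s$. Then $t=t*t'=t'$. So $t$ is nondegenerate on both sides and $t*t=t$. It is a rigid trace.

Nondegeneracy gives $A$-linear isomorphisms
$$\operatorname{Ext}^i_B(X,R_B)\cong\operatorname{Ext}^i_A(X,R_A)\tag{8}$$
for left $B$-modules $X$, and likewise on the right. The Auslander property therefore passes to $R_B$. ∎

Existence also descends along finite homomorphisms.

**Theorem 5.3.** *Let $A$ be noetherian of type $FP_\infty$. Let $A\to B_j$ be a family of finite homomorphisms such that each $B_j$ has a rigid dualizing complex in $\mathsf D^{\ge-d}$, with $d$ independent of $j$. Suppose that every nonzero finite left or right $A$-module has a nonzero submodule that is the restriction of a $B_j$-module for some $j$. Then $A$ has a rigid dualizing complex.*

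*Proof.* Each $B_j$ is of type $FP_\infty$. Let $N$ be a finite right $B_j$-module. By (7) and Proposition 4.1, the functors $H^i\langle-,N\rangle_A$ on injectives preserve products and vanish for $i>d$. They are not all zero if $N\neq0$.

Every finite right $A$-module has a finite filtration with factors of this kind. Long exact sequences and symmetry give (χ) and (cd). For (nd), take a nonzero such $N$ inside $eA$. Now apply Theorem B. ∎

Combined with Theorem C, this shows that a noetherian algebra of type $FP_\infty$ has a rigid dualizing complex if and only if each of its minimal prime factors has one.

## 6. Proof of Theorem A

Let $A$ be an affine noetherian PI algebra. Write $\delta$ for GK dimension, with $\delta(0)=-\infty$. We use the following standard facts.

* $A^e$ is noetherian [ASZ, Proposition 4.4]. Hence $A$ is of type $FP_\infty$.
* $A$ is fully bounded, $\delta(A)<\infty$, and its simple modules are finite-dimensional. Every nonzero ideal of a prime factor contains a nonzero central element [MR, Chapter 13].
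* $\delta$ is exact on $A$-modules [KL, Chapter 10]. It is symmetric on bimodules that are finite on both sides [KL, Corollary 5.4].
* For a prime $\mathfrak p$, the trace ring $T_{\mathfrak p}\supset A/\mathfrak p$ is finite over $A$ and finite over its affine centre. It has a nonzero ideal $\mathfrak c$ contained in $A/\mathfrak p$ [MR, 13.9.6 and 13.9.11].

Restriction along a finite homomorphism $A\to B$ preserves $\delta$. To see this, write $B=\sum b_jA$ with $b_1=1$. For a finite-dimensional subspace $V\subset B$, choose a finite-dimensional $U\subset A$ with $Vb_j\subset\sum_l b_lU$ for all $j$. Then $V^mX_0\subset\sum_l b_lU^mX_0$ for every subspace $X_0$ of a left $B$-module.

**Existence.** By Noether normalization, $T_{\mathfrak p}$ is finite over a central polynomial ring $Z=k[x_1,\dots,x_n]$, with $n\le\delta(A)$. The rigid dualizing complex of $Z$ is $Z[n]$. By Theorem C, $T_{\mathfrak p}$ has a rigid dualizing complex in $\mathsf D^{\ge-n}$.

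Let $N\ne0$ be a finite right $A$-module. Choose a nonzero submodule whose annihilator $\mathfrak p$ is maximal among annihilators of nonzero submodules. Then $\mathfrak p$ is prime. Since $A/\mathfrak p$ is bounded, this submodule is torsion-free over $A/\mathfrak p$. It therefore contains a copy of a nonzero right ideal $L$ of $A/\mathfrak p$.

The submodule $L\mathfrak c\subset L$ is nonzero, and it is a right $T_{\mathfrak p}$-module. The same argument works on the left. Theorem 5.3 now gives a rigid dualizing complex $R$ over $A$.

**The Auslander property.** We claim that every finite module $N$, on either side, satisfies
$$\operatorname{Ext}^{-i}(N,R)=0\ \text{ for }i>\delta(N),\qquad\delta(\operatorname{Ext}^{-i}(N,R))\le i\ \text{ for all }i.\tag{9}$$
By filtering $N$ and using exactness of $\delta$, we may assume that $N$ is a module over some $T=T_{\mathfrak p}$. Apply (8) to $A\to T$ and to $Z\to T$. The $T$-module $\operatorname{Ext}^{-i}_T(N,R_T)$ restricts to $\operatorname{Ext}^{-i}_A(N,R)$ over $A$, and to $\operatorname{Ext}^{n-i}_Z(N,Z)$ over $Z$. Since restriction preserves $\delta$, (9) follows from the standard estimates over a polynomial ring.

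Now let $N\neq0$ and $m=\operatorname{Cdim}N$. By (9), $m\le\delta(N)$. Applying (9) twice shows that every module $\operatorname{Ext}^{-j}(\operatorname{Ext}^{-i}(N,R),R)$ has $\delta\le m$. The biduality spectral sequence filters $N$ by finitely many subquotients of these modules. Hence $\delta(N)\le m$.

Thus $\operatorname{Cdim}=\delta$, and the second part of (9) gives the Auslander condition. This proves part (1).

**The residue complex.** We use [YZ03, Theorems 4.8 and 4.10], which give the following. Let $R$ be an Auslander dualizing complex over a fully bounded noetherian algebra. Suppose that $\operatorname{Cdim}$ is symmetric. Suppose also that $R$ is *weakly bifinite*: for every bimodule subquotient $M$ of $A$, the bimodules $\operatorname{Ext}^i_A(M,R)$ and $\operatorname{Ext}^i_{A^{op}}(M,R)$ are finite on both sides. Then the Cousin complex $\mathrm ER$ is isomorphic to $R$ in $\mathsf D(A^e)$, and $(\mathrm ER)^{-q}$ is injective and pure of dimension $q$ on both sides.

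In our case $\operatorname{Cdim}=\delta$ is symmetric. Theorem C(3) identifies $\operatorname{Ext}^i_A(M,R)$, which is finite on the right, with $\operatorname{Ext}^i_{A^{op}}(M,R)$, which is finite on the left. So $R$ is weakly bifinite, and $\mathcal K_A=\mathrm ER$ is a residue complex. This proves part (2).

**Traces.** Let $A\to B$ be finite, with $B$ affine noetherian PI. The rigid trace exists by Theorem C. By purity, the complex $\operatorname{Hom}_A(\mathcal K_B,\mathcal K_A)$ is zero in negative degrees. This has two consequences.

* Each morphism $\mathcal K_B\to\mathcal K_A$ in $\mathsf D(A)$ is represented by a unique chain map.
* A morphism $\mathcal K_B\to\mathcal K_A$ in $\mathsf D(A^e)$ is determined by its image in $\mathsf D(A)$.

Let $\tau$ be the left $A$-linear chain map representing the trace. By uniqueness, it commutes with right multiplications by $A$. So it is a bimodule map, and it represents the trace in $\mathsf D(A^e)$. Uniqueness also gives functoriality.

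The induced map $\mathcal K_B\to\operatorname{Hom}_A(B,\mathcal K_A)$ is a quasi-isomorphism between bounded complexes of injective $B$-modules. It is therefore a homotopy equivalence. It suffices to show that $\operatorname{Hom}_A(B,\mathcal K_A^{-q})$ is pure of dimension $q$. Then neither complex has a nonzero endomorphism of degree $-1$, and the homotopy equivalence is an isomorphism.

A nonzero $B$-submodule of $\operatorname{Hom}_A(B,\mathcal K_A^{-q})$ has nonzero image under evaluation at $1$. So it has $\delta\ge q$.

For the upper bound, recall that over a fully bounded noetherian ring, $A/\operatorname{ann}X$ embeds in a finite sum of copies of $X$ whenever $X$ is finite. Given $g\in\operatorname{Hom}_A(B,\mathcal K_A^{-q})$, put $\mathfrak a=\operatorname{ann}_Ag(B)$. Then $\delta(A/\mathfrak a)\le q$. The $A$-$B$-bimodule $B/\mathfrak aB$ has $\delta\le q$ on the left, hence on the right. Its right annihilator $\mathfrak b$ thus satisfies $\delta(B/\mathfrak b)\le q$. Since $\mathfrak bg=0$, we get $\delta(Bg)\le q$.

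The argument on the right is the same. This proves part (3).

Finally, parts (2) and (3) contain [YZ03, Theorem 6.6]. The proofs of [YZ03, 6.7, 6.8 and 6.12–6.14] use the filtration only through that theorem and [YZ03, Proposition 6.5]. We have established the conclusions of both, together with $\operatorname{Cdim}=\delta$. So those proofs apply unchanged. ∎

In particular, for every affine noetherian PI algebra, the indecomposable bimodule summands of $\mathcal K_A^{-q}$ correspond to the cliques of $q$-dimensional primes. The differential of $\mathcal K_A$ detects immediate specialization of cliques.

## 7. Proof of Theorem D

We follow the strategy of [RWZ]. Theorem A and the next lemma replace their use of finiteness over the centre.

**Lemma 7.1.** *Let $A$ be affine noetherian PI and let $Y$ be a finite right module. If $\operatorname{Hom}_{A^{op}}(Y,-)$ is exact on finite-dimensional modules, then $Y$ is projective.*

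*Proof.* Since $Y$ is finite, the functor is exact on locally finite-dimensional modules. These are the modules with $\delta\le0$. They are closed under injective hulls, by Theorem A and [YZ03, Proposition 4.5]. So $\operatorname{Ext}^{>0}(Y,-)$ vanishes on finite-dimensional right modules. By $k$-duality, $\operatorname{Tor}^A_{>0}(Y,-)$ vanishes on finite-dimensional left modules.

Suppose that $Y$ is not flat. Choose an ideal $\mathfrak p$ maximal such that $\operatorname{Tor}^A_{>0}(Y,M)\ne0$ for some finite left $A/\mathfrak p$-module $M$. Then $\mathfrak p$ is prime, since otherwise $M$ would be an extension of modules killed by larger ideals. The algebra $B=A/\mathfrak p$ is infinite-dimensional.

Let $i>0$. By maximality, every nonzero central $c\in B$ acts surjectively on the finite right $B$-module $\operatorname{Tor}^A_i(Y,B)$. A simple quotient of this module would be finite-dimensional, and so would be killed by some such $c$. Hence $\operatorname{Tor}_i^A(Y,B)=0$.

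For some $r>0$, the module $M^r$ contains a free $B$-submodule with torsion quotient. That quotient is killed by a nonzero ideal of $B$. So $\operatorname{Tor}^A_{>0}(Y,M)=0$, a contradiction. ∎

Now let $A$ be an affine noetherian PI weak Hopf algebra. Its left and right module categories have biexact monoidal structures $\bar\otimes$. In them, every finite-dimensional module $V$ has a left dual, with underlying space $V^*$ [RWZ].

The functor $-\bar\otimes V$ has the exact right adjoint $-\bar\otimes V^*$. So it preserves projectives, and
$$\operatorname{Ext}^i_A(V,A)\cong\operatorname{Ext}^i_A(\mathbf 1,A\bar\otimes V^*).$$
The functor $V\mapsto A\bar\otimes V$ is exact with projective values. Hence $V\mapsto A\bar\otimes V^*\cong\operatorname{Hom}_A(A\bar\otimes V,A)$ is exact. Its values are also projective, so it takes short exact sequences to split ones. Therefore every $\operatorname{Ext}^i_A(-,A)$ is exact on finite-dimensional modules.

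Let $R$ be the rigid dualizing complex. By (9), $\operatorname{RHom}_A(-,R)$ restricts to an exact duality $V\mapsto V'$ between finite-dimensional left and right modules. Since $\operatorname{Ext}^i_A(V,A)\cong\operatorname{Ext}^i_{A^{op}}(R,V')$, every $\operatorname{Ext}^i_{A^{op}}(R,-)$ is exact on finite-dimensional modules.

If $H^mR$ is the top nonzero cohomology, then $\operatorname{Hom}_{A^{op}}(H^mR,-)=\operatorname{Ext}^{-m}_{A^{op}}(R,-)$. By Lemma 7.1, $H^mR$ is projective on the right. So it splits off from $R$ in $\mathsf D(A^{op})$. Repeating the argument on the complement shows that every $\omega_i=H^{-i}R$ is projective on the right. By symmetry it is projective on the left.

The isomorphism $A\cong\operatorname{RHom}_{A^{op}}(R,R)$ now gives $A=\prod A_i$, where $A_i=\operatorname{End}_{A^{op}}(\omega_i)$. By Theorem C, the rigid dualizing complex of a nonzero factor $A_i$ is $\omega_i[i]$. On each side, $\omega_i$ is finite projective over $A_i$ with endomorphism ring $A_i$. So it is an invertible bimodule, and for finite $M$,
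$$\operatorname{Ext}^p_{A_i}(M,A_i)\otimes_{A_i}\omega_i\cong\operatorname{Ext}^{p-i}_{A_i}(M,R_{A_i}).$$

Tensoring with an invertible bimodule preserves $\delta$. By Theorem A and (9), the following hold on both sides.

* $\operatorname{Ext}^p(M,A_i)$ has $\delta\le i-p$. In particular it vanishes for $p>i$.
* For $M\neq 0$, the least $p$ with $\operatorname{Ext}^p(M,A_i)\neq0$ is $i-\delta(M)$.

Thus $A_i$ is Auslander–Gorenstein, Cohen–Macaulay and AS-Gorenstein, of dimension $i$. ∎

## 8. Proof of Theorem E

A tower $\cdots\to X_{q-1}\to X_q\to\cdots$ in $\mathsf D(A^e)$ determines a complex of bimodules $\mathrm E(X_\bullet)$, up to isomorphism. Its term in degree $-q$ is $H^{-q}$ of the cone of $X_{q-1}\to X_q$. Its differential is the composite through $H^{-q+1}X_{q-1}$.

Let $\Gamma_q$ take a bimodule to its largest left submodule with $\operatorname{Cdim}\le q$. By definition [YZ03, §2], $\mathrm E_AR=\mathrm E(\mathrm R\Gamma_\bullet R)$. We compare this tower with one that is left-right symmetric.

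Let $\mathcal T^l_q\subset\mathsf D^+(A^e)$ consist of the complexes whose cohomology has $\operatorname{Cdim}\le q$ on the left. Define $\mathcal T^r_q$ similarly on the right.

Resolve $R$ injectively in the Gabriel quotient of $\operatorname{Mod}A^e$ by the $\Gamma_q$-torsion bimodules, and apply the section functor. This gives a triangle
$$G_q\to R\to L_q\to G_q[1],$$
where $G_q\in\mathcal T_q^l$ and $L_q$ is a bounded below complex of injective bimodules with $\Gamma_qL_q=0$. The terms of $L_q$ are also injective as left modules.

Consequently, let $K$ be a bounded below complex whose cohomology has left dimension $\le q$. Every morphism from $K$ to $R$ factors uniquely through $G_q$. This holds both in $\mathsf D(A^e)$ and in $\mathsf D(A)$. In particular the $G_q$ form a tower.

**The tower $G_\bullet$ is symmetric.** Represent $G_q$ by a bounded below complex $X$, and let $z\in X^i$ be a cycle. We build a subcomplex $K\subset X$ of left modules, in degrees $\le i$. Start with $K^i=Az$. Given $K^j$, choose a finite $K^{j-1}\subset X^{j-1}$ that maps onto the boundaries of $X$ lying in $K^j$.

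Then $K$ is a bounded complex of finite modules, and each $H^jK$ embeds in $H^jX$. Hence
$$\operatorname{Hom}_{\mathsf D(A)}(K,G_q)\cong\operatorname{Hom}_{\mathsf D(A)}(K,R).$$
By the Auslander condition, this right module has $\operatorname{Cdim}\le q$. Evaluation at $z$ maps it right-linearly to $H^iG_q$, and the image contains the class of $z$. Therefore $G_q\in\mathcal T_q^r$.

Symmetrically, the right-hand analogue $G'_q$ lies in $\mathcal T^l_q$. The universal properties now give an isomorphism of towers $G_\bullet\cong G'_\bullet$.

**Comparison with $\mathrm R\Gamma_\bullet R$.** First, $G_q\in\mathsf D^{\ge-q}$. Indeed, let $H^iG_q$ be its lowest nonzero cohomology, and let $M$ be a nonzero finite left submodule of it. Then $\operatorname{Ext}^i_A(M,R)=\operatorname{Ext}^i_A(M,G_q)\ne0$, so $i\ge-q$.

Since $\mathrm R\Gamma_qL_q=0$, we have maps
$$\gamma_q:\mathrm R\Gamma_qR\cong\mathrm R\Gamma_qG_q\to G_q.$$
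By the universal property they form a morphism of towers.

The functor $\mathrm R^1\Gamma_q$ vanishes on torsion modules, because these are closed under extensions. The spectral sequence $\mathrm R^s\Gamma_q(H^tG_q)\Rightarrow H^{s+t}\mathrm R\Gamma_qG_q$ therefore shows that $H^j(\gamma_q)$ is bijective for $j\le-q$ and injective for $j=-q+1$.

Complete the squares formed by $\gamma_{q-1}$ and $\gamma_q$ to morphisms of triangles. Apply the five lemma to the exact sequences
$$0\to H^{-q}X_q\to\mathrm E(X_\bullet)^{-q}\to H^{-q+1}X_{q-1}\to H^{-q+1}X_q$$
for the two towers. We obtain isomorphisms $(\mathrm E_AR)^{-q}\cong\mathrm E(G_\bullet)^{-q}$ that commute with the differentials. Hence
$$\mathrm E_AR\cong\mathrm E(G_\bullet)\cong\mathrm E(G'_\bullet)\cong\mathrm E_{A^{op}}R.\qquad∎$$
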